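\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\lc}{\mathop{\rm lc}\nolimits}
\newcommand{\Hyp}{\mathop{\rm Hyp}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{problem}{Problem}
}

\begin{document}

\par\noindent{\LARGE\bf
Termination of Laplace Sequences\\ and Solutions with Arbitrary Functions\\ of Linear Partial Difference Equations\par}

\vspace{8mm}\par\noindent\hspace*{6mm}\parbox{114mm}{\small
We solve the stopping problem for the Laplace cascade method on the lattice.
For every linear hyperbolic difference, $q$-difference or mixed equation with rational coefficients
we compute a bound on the length of a terminating Laplace sequence.
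Hence termination is decidable.
No such bound exists in terms of the degrees of the coefficients alone.
The result follows from a theorem on linear systems of any order in any number of independent variables:
it is decidable whether a system has a solution that involves finitely many shifts of an arbitrary function
of all variables but one, with d'Alembertian coefficients.
The main step is a complete bound on the denominators and degrees of these coefficients,
which has no counterpart for usual rational solutions.
}\par\vspace{6mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper concerns linear hyperbolic equations on the square lattice,
\begin{equation}\label{EqHyp}
STu+a(x,y)\,Su+b(x,y)\,Tu+c(x,y)\,u=0,\qquad abc\ne0,
\end{equation}
and, more generally, arbitrary homogeneous linear systems of partial difference equations.
Here $S$ and $T$ are shifts or $q$-shifts of $x$ and $y$, and $a$, $b$, $c$ are rational functions.

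The basic tool for integrating equations of the form~\eqref{EqHyp} is the lattice version of the Laplace cascade method,
developed by Doliwa~\cite{Doliwa}, Novikov and Dynnikov~\cite{ND} and Adler and Startsev~\cite{AS}.
An invertible substitution is iterated until the operator of the equation factors.
If this happens, the Laplace sequence is said to terminate, and the equation is solved by sums and products.
Determinant formulas for the general solution in the case of a finite sequence were obtained by Smirnov~\cite{Smirnov}.
Termination is also a standard test for Darboux integrability, since an integral of order~$N$
forces the sequence to terminate within $N$ steps~\cite{AS}.

The method has no stopping rule.
Termination can be confirmed by iteration, but the iteration never shows that the sequence is infinite.
For differential equations this difficulty is as old as the method.
Tsarev lists it as an open problem in \cite[Section~5]{Tsarev} and suggests that
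any bound on the number of steps depends on arithmetic properties of the coefficients.
The lattice theory inherits the problem, and there the minimal orders of integrals can be arbitrarily high~\cite{GY}.
We know of no earlier stopping rule for the class~\eqref{EqHyp}.
Below we prove that \emph{the length of a terminating Laplace sequence of any equation from this class has a computable bound}.
Differential and differential-difference equations are not treated.

The Laplace sequence terminates iff the equation has a solution
\begin{equation}\label{EqArb}
u=\sum_i g_i(x,y)\,S^{-i}X(x),
\end{equation}
where the sum is finite and $X$ is an arbitrary function.
This condition makes sense for systems of any order with any number of variables $x=(x_1,\dots,x_n)$,
where no cascade is available, and we work in that generality.
We show that \emph{the existence of solutions~\eqref{EqArb} with d'Alembertian coefficients~$g_i$ is decidable}.
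These are the coefficients that can be written with nested sums and products in~$y$~\cite{AP94}.
For equations of first order in~$T$, including~\eqref{EqHyp}, this is no restriction.

The closest algorithmic results concern rational and hypergeometric solutions.
For ordinary equations the theory is due to Abramov~\cite{Abramov}, Petkov\v sek~\cite{Petkovsek} and van Hoeij~\cite{vanHoeij}.
For partial difference equations the existence of polynomial solutions is undecidable~\cite{AP12}.
Kauers and Schneider~\cite{KS10,KS11} bounded the factors of denominators of rational solutions,
except for factors that are periodic along faces of the convex hull of the stencil.
The exception is unavoidable, since $Su=Tu$ has the solution $1/p(x+y)$ for every nonzero polynomial~$p$.
We use their idea of locating an extreme pole by a linear form orthogonal to its periods.
The new point is that for solutions~\eqref{EqArb} the exceptional factors can be bounded too.

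Section~\ref{SecBackground} contains the definitions and two computational lemmas.
In Section~\ref{SecClasses} we reduce the possible hypergeometric factors to a finite list
and find in which directions a solution can be long.
Denominators and degrees are bounded in Section~\ref{SecRational}.
The general theorem is proved in Section~\ref{SecGeneral} and applied to Laplace sequences in Section~\ref{SecLaplace}.
The last section lists some remaining problems.

Throughout, $F$ is the field of algebraic numbers, $K_0=F(x_1,\dots,x_n)$ and $K=K_0(y)$.
The indices $i$ and $j$ run through~$\ZZ^n$, and $k$ and $l$ through~$\ZZ$.
For $w\in K^*$ the degree $\deg w$ and the leading coefficient $\lc w\in K_0^*$ refer to the expansion at $y=\infty$.

\section{Background on solutions with arbitrary functions}\label{SecBackground}

\subsection{Rings of difference operators}

Let $\sigma_1,\dots,\sigma_n,\tau$ be the $F$-automorphisms of~$K$ that change only $x_1,\dots,x_n,y$, respectively.
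Each variable~$z$ is either \emph{additive}, $z\mapsto z+1$, or \emph{multiplicative}, $z\mapsto q_zz$,
where $q_z\in F^*$ is not a root of unity.
We put $q=q_y$ if $y$ is multiplicative and $q=1$ otherwise.
The fixed field of~$\tau$ is~$K_0$.

The monomials $\gamma=S^jT^k$ form a group $\Gamma\simeq\ZZ^{n+1}$, which acts on~$K$ by $\gamma(w)=\sigma^j\tau^k(w)$.
For a subgroup~$\Gamma'$, let $K[\Gamma']$ be the ring of finite sums $\sum b_\gamma\gamma$ with $b_\gamma\in K$, $\gamma\in\Gamma'$
and $\gamma b=\gamma(b)\gamma$.
The support of such a sum is the set of $\gamma$ with $b_\gamma\ne0$.
We write $R=K[T,T^{-1}]$, and $\sigma^i$ acts on~$R$ coefficientwise.

All these rings are iterated skew Laurent rings over a field and hence are left and right Noetherian domains.
Each therefore has a division ring of fractions, in which finitely many elements
have both a left and a right common denominator~\cite{GW}.

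\begin{lemma}\label{LemElim}
Let $\Gamma'\subset\Gamma''$ be subgroups of~$\Gamma$, and let $\Omega\subset\Gamma''$ be a finite union of cosets of~$\Gamma'$ containing~$\Gamma'$.
For any nonzero $B\in K[\Gamma'']$ one can compute $C\in K[\Gamma'']$ such that
$\Omega\cap\supp(CB)$ is a nonempty subset of~$\Gamma'$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of the cosets $\gamma_t^{-1}\Gamma'$, where $\gamma_1=1$.
Write $B\gamma_t=\sum_s\delta_sP_{st}$ with $P_{st}\in K[\Gamma']$ and with $\delta_s\in\Gamma''$ in distinct cosets.
If $a_t\in K[\Gamma']$ and $\sum_tP_{st}a_t=0$ for all~$s$, then $B\sum_t\gamma_ta_t=0$, and so all $a_t$ vanish.
Thus the matrix $(P_{st})$ has a left inverse over the division ring of fractions.
Clearing denominators in its first row, we get $c_s\in K[\Gamma']$ such that
$\sum_sc_sP_{st}$ is nonzero for $t=1$ and zero for all other~$t$.
For $C=\sum_sc_s\delta_s^{-1}$ this sum is the part of $CB\gamma_t$ supported in~$\Gamma'$.
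Hence $C$ has the required property. Since the property can be tested, a suitable $C$ is found by enumeration.
\end{proof}

\subsection{Confined solutions}

For an $R$-module~$E$, let $V(E)$ consist of the finitely supported families $f=(f_i)_{i\in\ZZ^n}$ with values in~$E$.
It is a $K[\Gamma]$-module under
\[
(bf)_i=\sigma^i(b)f_i,\qquad (S^jf)_i=f_{i+j},\qquad (Tf)_i=Tf_i.
\]
In other words, an operator $L=\sum_jL_jS^j$ with $L_j\in R$ acts by
\begin{equation}\label{EqAction}
(Lf)_i=\sum_j\sigma^i(L_j)f_{i+j}.
\end{equation}
If the $f_i$ are functions of $(x,y)$ and $X$ depends only on~$x$, then
\[
L\sum_iS^{-i}(f_iX)=\sum_iS^{-i}\bigl((Lf)_iX\bigr).
\]
So $Lf=0$ is the condition that~\eqref{EqArb}, with $g_i=S^{-i}f_i$, solves $Lu=0$ identically in~$X$.

For $r\in K^*$, let $K_r$ be the field~$K$ with the action $Tw=r\tau(w)$, and put $V_r=V(K_r)$.
An element $w\in K_r$ stands for $wH$, where $H$ is a hypergeometric term with $TH=rH$.

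\begin{definition}
Let $L$ be a matrix over $K[\Gamma]$ with $m$ columns.
A \emph{confined solution} of $Lu=0$ is a nonzero $f\in V(E)^m$, for some $R$-module~$E$, such that $Lf=0$.
It is \emph{hypergeometric} if $E=K_r$ for some~$r$.
It is \emph{d'Alembertian} if the $R$-module generated by its values has a finite composition series with factors of the form~$K_r$.
\end{definition}

The last condition means that each value is annihilated by a product of operators of the form $T-r$.
The word `confined' refers to the fact that, when $X$ is a delta function,
the solution~\eqref{EqArb} is supported on finitely many lattice lines.

\begin{lemma}\label{LemDAlembert}
1) A system with a d'Alembertian confined solution has a hypergeometric one.

2) Let $L=\sum_jL_jS^j$ be a scalar operator and $J=\{j\mid L_j\ne0\}$.
Suppose that, for some vertex~$j$ of the convex hull of~$J$,
the coefficient $L_j$ is a unit of~$R$ times a product of operators of the form $T-r$.
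Then every confined solution is d'Alembertian.
\end{lemma}

\begin{proof}
1) The module generated by the values maps onto some~$K_r$, and the image of the solution is nonzero.

2) Take a linear form that attains its maximum on~$J$ only at~$j$, and list the points of $\supp f$ in increasing order of this form.
The equation $(Lf)_{i-j}=0$ shows that $\sigma^{i-j}(L_j)f_i$ lies in the module generated by the preceding values.
So the successive quotients are quotients of the modules $R/R\sigma^{i-j}(L_j)$, whose composition factors are one-dimensional.
\end{proof}

Call $r$ and $r'$ \emph{similar}, $r\sim r'$, if $r'=r\tau(\nu)/\nu$ for some $\nu\in K^*$.
In this case $w\mapsto\nu w$ is an isomorphism $K_{r'}\to K_r$.
Moreover, for any $s\in\ZZ^n$ the \emph{translation} $\tilde f_i=\sigma^{-s}(f_{i+s})$
is an isomorphism of $K[\Gamma]$-modules $V_r\to V_{\sigma^{-s}(r)}$.

\begin{note}\label{NoteDarboux}
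Let $\varepsilon\in V_r$ have the single nonzero value $\varepsilon_0=1$.
The elements $S^j\varepsilon$ form a $K$-basis of~$V_r$, and $T\varepsilon=r\varepsilon$.
Thus $V_r\simeq K[\Gamma]/K[\Gamma](T-r)$.
For scalar~$L$, a confined solution $W\varepsilon$ amounts to an intertwining relation
\[
LW=W'(T-r),\qquad W\notin K[\Gamma](T-r).
\]
So the problem is to bound the order of a Darboux-type transformation from a first-order ordinary equation to the given equation.
\end{note}

\subsection{Shift equivalence of polynomials}

A set of integer tuples will be called \emph{effective} if a formula of Presburger arithmetic defining it can be computed from the data.
Boolean combinations and projections of effective sets are effective, and equality of effective sets is decidable.
If an effective set is known to be empty or a coset of a subgroup, we can therefore decide which case occurs
and find a point and generators by enumeration.

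We need one result from number theory~\cite{Ge,Masser}:
\emph{given $\kappa_0,\dots,\kappa_p\in F^*$, one can compute a basis of the lattice of
integer tuples $(l_0,\dots,l_p)$ with $\kappa_0^{l_0}\cdots\kappa_p^{l_p}=1$}.
In particular, the solution set of a \emph{multiplicative equation} $\kappa_0\kappa_1^{l_1}\cdots\kappa_p^{l_p}=1$ is effective.
For additive variables the next statement is known, see~\cite{KS10}.

\begin{lemma}\label{LemShift}
For nonzero $Q,Q'\in F[x,y]$ the set $\{\gamma\in\Gamma\mid\gamma(Q)\in F^*Q'\}$ is effective.
On this set $\gamma(Q)/Q'=\kappa_0\prod_s\kappa_s^{\gamma_s}$, where the $\gamma_s$ are the exponents of~$\gamma$
and the constants $\kappa_s\in F^*$ are computable.
\end{lemma}

\begin{proof}
Let $z$ and $\zeta$ be the tuples of additive and multiplicative variables.
Write $Q=\sum_\beta c_\beta Q_\beta(z)\zeta^\beta$, where $c_\beta\in F^*$ and each $Q_\beta$ is monic for the graded lexicographic order,
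and write $Q'$ in the same way.
Translations of~$z$ preserve monic polynomials.
So $\gamma(Q)\in F^*Q'$ iff the same $\beta$ occur in~$Q$ and~$Q'$,
the additive part~$t$ of~$\gamma$ satisfies $Q_\beta(z+t)=Q'_\beta(z)$ for all~$\beta$,
and the numbers $(c_\beta/c'_\beta)\gamma(\zeta^\beta)/\zeta^\beta$ coincide.
Their common value is the required ratio, and their coincidence is a system of multiplicative equations.

Over~$F$, the solution set of the equations for~$t$ is empty or a coset of a Zariski closed subgroup of a vector group.
In characteristic zero such a coset is an affine subspace.
Its linear equations are found by computing the radical of the defining ideal.
Expanding them in a $\mathbb Q$-basis of a number field, we get linear equations over~$\mathbb Q$ for the integer points.
\end{proof}

\section{Hypergeometric factors and supports}\label{SecClasses}

A \emph{movable prime} is an irreducible polynomial $\pi\in F[x,y]$ of positive degree in~$y$, taken up to a constant factor.
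If $y$ is multiplicative, we exclude $\pi=y$.
No power $\tau^k$ with $k\ne0$ fixes a movable prime, since it cannot preserve the finite set of its roots in~$y$.
Let $v_\pi$ be the valuation at~$\pi$, and put
\[
t_\pi(r)=\sum_kv_\pi\bigl(\tau^k(r)\bigr).
\]
This number depends only on~$r$ and the $\tau$-orbit of~$\pi$.

\begin{lemma}\label{LemSimilar}
Elements $h,r\in K^*$ are similar iff
\begin{equation}\label{EqSimilar}
t_\pi(h)=t_\pi(r)\ \ \text{for all movable }\pi,\qquad \deg h=\deg r,\qquad \frac{\lc h}{\lc r}\in q^{\ZZ}.
\end{equation}
The set $Z(h,r)=\{i\mid\sigma^i(h)\sim r\}$ is effective.
It is empty or a coset of the group $\Lambda_r=Z(r,r)$.
\end{lemma}

\begin{proof}
Conditions~\eqref{EqSimilar} are clearly necessary.
The first of them gives $h/r=ey^l\tau(\nu)/\nu$ with $e\in K_0^*$, where $\nu$ is a product of integer powers of movable primes.
The second gives $l=0$. The third gives $e=q^k$, which equals $1$ or $\tau(y^k)/y^k$. Hence $h\sim r$.

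Now replace $h$ by $\sigma^i(h)$. The second condition does not depend on~$i$.
The first depends only on which of the finitely many sets
\[
\{i\mid\sigma^i\tau^k(\pi)\in F^*\pi'\text{ for some }k\}
\]
contain~$i$, where $\pi$ and $\pi'$ run through the movable zeros and poles of $h$ and~$r$, respectively.
These sets are effective by Lemma~\ref{LemShift}.
For the third condition, write $\lc h=Q_1/Q_2$ and $\lc r=Q_1'/Q_2'$ in lowest terms.
The condition requires $\sigma^i(Q_1)\in F^*Q_1'$ and $\sigma^i(Q_2)\in F^*Q_2'$.
By Lemma~\ref{LemShift} it then becomes a multiplicative equation for~$i$ and the exponent of~$q$.
The last assertion holds because $\sigma^i$ preserves similarity.
\end{proof}

The following statement is essentially known~\cite{Petkovsek,vanHoeij}.
We give van Hoeij's valuation growth argument in a form covering both kinds of shifts.

\begin{lemma}\label{LemHyper}
For nonzero $P\in R$ one can compute a finite set $\Hyp(P)\subset K^*$ such that
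$P$ has a nonzero solution in~$K_r$ only if $r$ is similar to an element of $\Hyp(P)$.
\end{lemma}

\begin{proof}
After multiplication by a unit, $P=\sum_{k=0}^Np_kT^k$ with $p_k\in F[x,y]$ and $p_0p_N\ne0$.
If $N=0$, take the empty set.
Otherwise let $Pw=0$, where $0\ne w\in K_r$, and put $w_l=T^lw$. Then
\[
w_{l+1}=r\tau(w_l),\qquad \sum_k\tau^l(p_k)w_{l+k}=0.
\]
Fix a movable prime~$\pi$. By the first relation, $v_\pi(w_l)$ equals $\sum_{k\geqslant0}v_\pi(\tau^k(r))$ for $l\gg0$
and $-\sum_{k<0}v_\pi(\tau^k(r))$ for $l\ll0$. The difference of these values is $t_\pi(r)$.
By the second relation, the numbers $\mu_l=\min_{0\leqslant k<N}v_\pi(w_{l+k})$ satisfy
\[
-v_\pi(\tau^l(p_N))\leqslant\mu_{l+1}-\mu_l\leqslant v_\pi(\tau^l(p_0)).
\]
Summation over~$l$ gives $-t_\pi(p_N)\leqslant t_\pi(r)\leqslant t_\pi(p_0)$.
This leaves finitely many possibilities for the function $\pi\mapsto t_\pi(r)$.

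Let $g=\deg r$ and $e=q^{\deg w}\lc r$.
Then $\deg w_k=\deg w+gk$ and $\lc w_k=e^kq^{gk(k-1)/2}\lc w$.
So the maximum of $\deg p_k+gk$ is attained at least twice, which leaves finitely many~$g$.
Furthermore, $e$ is a root in~$K_0^*$ of $\sum\lc(p_k)q^{gk(k-1)/2}e^k=0$, where the sum is over the maximizing~$k$.

For each admissible choice of $(t_\pi)$, $g$ and~$e$, include in $\Hyp(P)$ the function $ey^l\prod(\pi/\lc\pi)^{t_\pi}$.
The product contains one prime from each $\tau$-orbit.
We take $l=0$ for additive~$y$, and otherwise choose $l$ so that the degree is~$g$.
The assertion follows from~\eqref{EqSimilar}.
\end{proof}

For a nonzero scalar operator $L=\sum_{j\in J}L_jS^j$, where all $L_j\ne0$, put
\[
\mathcal H(L)=\bigcup_{j\in J}\sigma^{-j}\bigl(\Hyp(L_j)\bigr).
\]

\begin{lemma}\label{LemSupport}
Let $0\ne f\in V_r$ and $Lf=0$.
Then every vertex of the convex hull of $\supp f$ lies in $Z(h,r)$ for some $h\in\mathcal H(L)$.
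Given $L$ and~$r$, one can compute finitely many cosets of~$\Lambda_r$ whose union contains the supports of all such~$f$.
\end{lemma}

\begin{proof}
Let $i$ be a vertex. Choose a linear form that is injective on~$J$ and attains its minimum on $\supp f$ only at~$i$.
Let it attain its maximum on~$J$ at~$j$.
By~\eqref{EqAction}, the equation $(Lf)_{i-j}=0$ reduces to $\sigma^{i-j}(L_j)f_i=0$.
Hence $L_j$ annihilates the nonzero element $\sigma^{j-i}(f_i)$ of $K_{\sigma^{j-i}(r)}$.
By Lemma~\ref{LemHyper}, $r\sim\sigma^i(h)$ for some $h\in\sigma^{-j}(\Hyp(L_j))$.

Each nonempty $Z(h,r)$ projects to a single point of $\mathbb R^n/\mathbb R\Lambda_r$.
So the image of $\supp f$ lies in the convex hull of a computable finite set.
The image of~$\ZZ^n$ is a lattice, and the preimage in~$\ZZ^n$ of each of its points consists of finitely many cosets of~$\Lambda_r$.
\end{proof}

If $\Lambda_r=0$, this bounds the supports. It gives no information in the directions of~$\Lambda_r$,
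which are the subject of the next two sections.

\section{Bounds on denominators and degrees}\label{SecRational}

Fix a subgroup $\Lambda\subset\ZZ^n$, ordered lexicographically, and let $G=\{S^jT^k\mid j\in\Lambda,\ k\in\ZZ\}$.
Let $U$ be the $K[G]$-module of finitely supported families $u=(u_i)_{i\in\Lambda}$, $u_i\in K$, with the action
\[
(bu)_i=bu_i,\qquad(\gamma u)_i=\gamma(u_{i+j})\quad\text{for }\gamma=S^jT^k.
\]
Its elements represent expressions~\eqref{EqArb} with rational coefficients.

\begin{proposition}\label{PropRational}
For any nonzero $B\in K[G]$ one can compute a finite-dimensional $K_0$-subspace $\mathcal E\subset K$
that contains all values~$u_i$ of all $u\in U$ with $Bu=0$.
\end{proposition}

It is essential that $\mathcal E$ does not depend on the size of $\supp u$.
The proof is split into four lemmas.
We assume that $B$ has coefficients in $F[x,y]$.
The valuation of a family or of an operator is the minimum of the valuations of its values or coefficients.
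A \emph{pole} of~$u$ is a movable prime~$\pi$ with $v_\pi(u)<0$. Each $u$ has finitely many poles.

Consider an orbit $\mathcal O=G\pi_0$ of movable primes.
Its members have a common stabilizer~$G_0$.
Let $G_1$ consist of the elements of~$G$ that have a positive power in~$G_0$.
Then $G/G_1$ is free abelian and $G_1/G_0$ is finite.
Since $G_1$ contains no $T^k$ with $k\ne0$,
\begin{equation}\label{EqDistinct}
\text{distinct elements $S^jT^k$ of $G_1$ have distinct exponents $j$.}
\end{equation}

\begin{lemma}\label{LemGauss}
For nonzero $P\in K[G_0]$ and $u\in U$ and for $\pi\in\mathcal O$ we have $v_\pi(Pu)=v_\pi(P)+v_\pi(u)$.
\end{lemma}

\begin{proof}
The group $G_0$ preserves~$v_\pi$, so the left side is at least the right side.
Among the terms of~$P$ of minimal valuation, take the one with the largest exponent~$j$. It is unique by~\eqref{EqDistinct}.
Let $i$ be the smallest index with $v_\pi(u_i)=v_\pi(u)$.
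Then exactly one summand of $(Pu)_{i-j}$ has valuation $v_\pi(P)+v_\pi(u)$, and the others have larger valuations.
\end{proof}

Call a homomorphism $\ell\colon G\to\ZZ$ \emph{separating} if it vanishes on~$G_1$ and takes
different values on elements of $\supp B$ lying in different cosets of~$G_1$.
It assigns to each prime of~$\mathcal O$ the \emph{level} $\ell(\gamma(\pi_0))=\ell(\gamma)$.
After multiplying $B$ on the left by an element of~$G$, we can write
\begin{equation}\label{EqSplit}
B=B_0+B_-,\qquad 0\ne B_0\in K[G_1],\qquad \ell<0\ \text{ on }\supp B_-.
\end{equation}
Since $v_\pi(\gamma u)=v_{\gamma^{-1}(\pi)}(u)$ and the coefficients are polynomials,
\begin{equation}\label{EqLower}
v_\pi(B_-u)\geqslant\min\{v_{\pi'}(u)\mid\pi'\in\mathcal O,\ \ell(\pi')>\ell(\pi)\}.
\end{equation}

\begin{lemma}\label{LemGoodOrbit}
If no prime of~$\mathcal O$ divides a nonzero coefficient of~$B$, then solutions of $Bu=0$ have no poles in~$\mathcal O$.
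\end{lemma}

\begin{proof}
Take a separating~$\ell$ and the decomposition~\eqref{EqSplit}.
The nonzero coefficients still have valuation zero at every prime of~$\mathcal O$.
Suppose that $u$ has poles in~$\mathcal O$, and let $l$ be their largest level.
Let $i$ be the smallest index for which $u_i$ has a pole $\pi\in\mathcal O$ of level~$l$.
Let $\gamma=S^jT^k$ be the element of $\supp B_0$ with the largest~$j$.

Consider $(Bu)_{i-j}$ at the prime $\gamma(\pi)$, which also has level~$l$.
The summand corresponding to~$\gamma$ has a pole there.
By~\eqref{EqDistinct}, the other summands coming from~$B_0$ involve values $u_{i'}$ with $i'<i$.
They have no poles of level~$l$, because $G_1$ preserves levels.
By~\eqref{EqLower}, $B_-u$ has no pole there either. Hence $Bu\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{LemBadOrbit}
For any orbit~$\mathcal O$ one can compute a finite subset of~$\mathcal O$ that contains all poles in~$\mathcal O$
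of all solutions of $Bu=0$, together with a bound on the orders of these poles.
\end{lemma}

\begin{proof}
The groups $G_0$ and $G_1$ are computable by Lemma~\ref{LemShift}.
Take a separating~$\ell$ and the decomposition~\eqref{EqSplit}.
Lemma~\ref{LemElim} with $\Gamma'=G_0$ and $\Omega=\Gamma''=G_1$ gives $C\in K[G_1]$ such that $0\ne CB_0\in K[G_0]$.
We may take $C$ with polynomial coefficients.
Replacing $B$ by~$CB$, we keep \eqref{EqSplit} and~\eqref{EqLower} and have in addition $B_0\in K[G_0]$.

Let $Q$ be the greatest common divisor of the coefficients of~$B_0$, and let $u\ne0$ be a solution.
Since $B_0u=-B_-u$, Lemma~\ref{LemGauss} and~\eqref{EqLower} give, for $\pi\in\mathcal O$,
\[
v_\pi(u)\geqslant-v_\pi(Q)+\min\{v_{\pi'}(u)\mid\pi'\in\mathcal O,\ \ell(\pi')>\ell(\pi)\}.
\]
There are no poles of sufficiently high level. Descending induction on the level yields
\begin{equation}\label{EqPoleBound}
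v_\pi(u)\geqslant-\sum_{\pi'\in\mathcal O,\ \ell(\pi')\geqslant\ell(\pi)}v_{\pi'}(Q).
\end{equation}
The prime factors of~$Q$ in~$\mathcal O$ and their levels are computable by Lemma~\ref{LemShift}.
So \eqref{EqPoleBound} gives computable upper bounds for the orders and the levels of the poles.

The nonseparating homomorphisms lie in finitely many hyperplanes of $\mathop{\rm Hom}(G/G_1,\mathbb Q)$.
Hence this space has a basis of separating homomorphisms~$\ell_s$.
Apply the above argument to the original~$B$ and each of $\pm\ell_s$.
Since $G_1/G_0$ is finite, only finitely many primes of~$\mathcal O$ satisfy all the resulting inequalities.
\end{proof}

It remains to consider $y=\infty$ and, for multiplicative~$y$, also $y=0$.
Here the usual indicial argument~\cite{Abramov,Petkovsek} works with operator coefficients.

\begin{lemma}\label{LemDegree}
One can compute an upper bound on $\deg u_i$ and, for multiplicative~$y$, a lower bound on the order of~$u_i$ at $y=0$,
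valid for all nonzero values of all solutions of $Bu=0$.
\end{lemma}

\begin{proof}
A nonzero operator $P=\sum_jp_jS^j$ with $p_j\in K_0$ is injective on~$U$.
Indeed, for the smallest $i\in\supp u$ and the largest $j$ with $p_j\ne0$, the value $(Pu)_{i-j}$ has a single nonzero summand.

Expand a nonzero solution at infinity as $u=y^\delta\hat u+O(y^{\delta-1})$,
where $\hat u\ne0$ has values in~$K_0$. Thus $\delta=\max_i\deg u_i$.

Let $y$ be multiplicative. Write $B=\sum_{k,l}y^lP_{lk}T^k$, where the $P_{lk}$ do not involve $y$ and~$T$.
Let $\beta$ be the largest $l$ that occurs.
The coefficient of $y^{\delta+\beta}$ in $Bu$ is $\sum_kq^{\delta k}P_{\beta k}\hat u$.
By injectivity, $\sum_kq^{\delta k}P_{\beta k}=0$.
Taking the coefficient of a suitable monomial in $x$ and~$S$, we see that $q^\delta$ is a root of a known nonzero Laurent polynomial over~$F$.
Each root gives a multiplicative equation with at most one solution~$\delta$.
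The expansion at $y=0$ is treated in the same way, with the smallest~$l$.

Let $y$ be additive. After multiplying $B$ by a power of~$T$, write $B=\sum_{k\geqslant0,\,l}y^lP_{lk}(T-1)^k$.
Let $\beta$ be the largest value of $l-k$ that occurs.
The coefficient of $y^{\delta+\beta}$ in $Bu$ now gives
\[
\sum_k\delta(\delta-1)\cdots(\delta-k+1)P_{\beta+k,k}=0.
\]
The falling factorials are linearly independent, so $\delta$ is a root of a known nonzero polynomial over~$F$.
\end{proof}

Lemmas~\ref{LemGoodOrbit}--\ref{LemDegree} give a common denominator in $K_0[y]$ for all values~$u_i$
and a bound on the degrees of the corresponding numerators. Proposition~\ref{PropRational} is proved.

\section{Confined solutions of general systems}\label{SecGeneral}

Fix $r\in K^*$ and put $\Lambda=\Lambda_r$.
For $\lambda\in\Lambda$ there is a unique $\nu_\lambda\in K^*$ such that
\[
\sigma^\lambda(r)=r\,\tau(\nu_\lambda)/\nu_\lambda,\qquad\lc\nu_\lambda=1,
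\]
because the fixed field of~$\tau$ is~$K_0$. It can be found by enumeration.
Uniqueness gives $\nu_{\lambda+\mu}=\nu_\lambda\sigma^\lambda(\nu_\mu)$.
Therefore the bijections $\theta_\lambda(w)=\nu_\lambda\sigma^\lambda(w)$ of~$K_r$ satisfy
\begin{equation}\label{EqTheta}
\theta_\lambda\theta_\mu=\theta_{\lambda+\mu},\qquad\theta_\lambda T=T\theta_\lambda,\qquad
\theta_\lambda b=\sigma^\lambda(b)\theta_\lambda\quad(b\in K).
\end{equation}
Define operators on~$V_r$ by
\[
(e\cdot f)_i=ef_i\quad(e\in K_0),\qquad(\Theta^\lambda f)_i=\theta_\lambda(f_{i-\lambda})\quad(\lambda\in\Lambda).
\]
By~\eqref{EqTheta} they commute with the action of $K[\Gamma]$.
They make $V_r$ a left module over the skew Laurent ring~$\mathcal D$ of finite sums $\sum e_\lambda\Theta^\lambda$,
where $e_\lambda\in K_0$ and $\Theta^\lambda e=\sigma^\lambda(e)\Theta^\lambda$.
This ring is again a Noetherian domain.
The module $V_r$ is free over~$\mathcal D$.
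To get a basis, choose one point~$s$ in each coset of~$\Lambda$ and take the families supported at~$s$
whose values run through a $K_0$-basis of~$K$.

\begin{proposition}\label{PropFree}
For a nonzero scalar operator~$L$ and $r\in K^*$ one can compute finitely many $\mathcal D$-independent elements of~$V_r$
whose $\mathcal D$-span contains every $f\in V_r$ with $Lf=0$.
\end{proposition}

\begin{proof}
Let $s_t+\Lambda$ be the distinct cosets given by Lemma~\ref{LemSupport}, and let $s$ be one of the~$s_t$.
Apply Lemma~\ref{LemElim} to~$L$ with $\Gamma'=G$, $\Gamma''=\Gamma$ and $\Omega=\bigcup_tS^{s_t-s}G$.
Let $\sum c_{jk}S^jT^k\ne0$ be the part of $CL$ supported in~$G$.

Let $Lf=0$ and $\lambda\in\Lambda$.
The terms of $CL$ outside~$\Omega$ do not contribute to $(CLf)_{s+\lambda}$, since they involve only zero values of~$f$.
Put $u_\lambda=\theta_\lambda^{-1}(f_{s+\lambda})$. Then~\eqref{EqTheta} gives
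\[
0=\sum_{j,k}\sigma^{s+\lambda}(c_{jk})T^kf_{s+\lambda+j}
=\theta_\lambda\Bigl(\sum_{j,k}\sigma^s(c_{jk})T^k\theta_j(u_{\lambda+j})\Bigr).
\]
In $K_r$ we have $T^k\theta_j(w)=\eta_{jk}\,\sigma^j\tau^k(w)$, where $\eta_{jk}=T^k\theta_j(1)\ne0$.
Hence the family $u=(u_\lambda)\in U$ is annihilated by the nonzero operator
\[
B=\sum_{j,k}\sigma^s(c_{jk})\,\eta_{jk}\,S^jT^k\in K[G].
\]
By Proposition~\ref{PropRational}, all $u_\lambda$ lie in a computable finite-dimensional space~$\mathcal E_s$.
Thus the restriction of~$f$ to $s+\Lambda$ is a $\mathcal D$-linear combination of the families supported at~$s$
whose values run through a basis of~$\mathcal E_s$.
These families, taken for all $s=s_t$, are the required elements.
\end{proof}

\begin{theorem}\label{ThmMain}
There is an algorithm that, given a matrix~$L$ over $K[\Gamma]$ with $m$ columns,
computes finite sets $\mathcal H\subset K^*$ and $\Xi\subset\ZZ^n$ with the following property.
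If the system $Lu=0$ has a d'Alembertian confined solution, then it has a confined solution in $V_r^m$,
for some $r\in\mathcal H$, that is supported in~$\Xi$.
The algorithm decides whether such a solution exists and, if so, constructs one.
\end{theorem}

\begin{proof}
Consider $L$ over the division ring of fractions of $K[\Gamma]$ and clear denominators.
We find that either $LW=0$ for a nonzero column~$W$ over $K[\Gamma]$,
or $CL=\hat L\cdot{\rm Id}$ for a matrix~$C$ over $K[\Gamma]$ and a nonzero scalar operator~$\hat L$.
One of these identities is found by enumeration.

In the first case write $W=\sum_jW_jS^j$ and take $f=W\varepsilon\in V_r^m$, with $\varepsilon$ as in Note~\ref{NoteDarboux}.
For constant~$r$ the value $f_{-j}$ is obtained by substituting $r$ for~$T$ in $\sigma^{-j}(W_j)$.
So $f$ is a confined solution for all but finitely many positive integers~$r$, and we are done.

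In the second case each component of a confined solution is annihilated by~$\hat L$.
By Lemma~\ref{LemDAlembert} it suffices to look for solutions in the modules~$V_r^m$.
After a translation, $0$ is a vertex of the convex hull of the support of a nonzero component.
By Lemma~\ref{LemSupport}, $r$ is then similar to an element of $\mathcal H=\mathcal H(\hat L)$.
So we may assume $r\in\mathcal H$, and we treat each such~$r$ separately.

Proposition~\ref{PropFree}, applied to~$\hat L$ in each component, gives $\mathcal D$-independent elements
$\varphi_1,\dots,\varphi_p\in V_r^m$ whose span contains all solutions.
If $p=0$, there are no confined solutions for this~$r$.
Otherwise write $L\varphi_s=\sum_tP_{st}\psi_t$ with $P_{st}\in\mathcal D$ and finitely many $\mathcal D$-independent~$\psi_t$.
This is done by moving the values of the $L\varphi_s$ to fixed coset representatives with the operators~$\Theta^\lambda$
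and choosing $K_0$-bases of their spans.
Since $L$ is $\mathcal D$-linear, $\sum_s\xi_s\varphi_s$ is a confined solution iff
\begin{equation}\label{EqOre}
0\ne\xi\in\mathcal D^p\qquad\text{and}\qquad\sum_s\xi_sP_{st}=0\quad\text{for all }t.
\end{equation}

Identify $\Lambda$ with $\ZZ^\rho$, where $\rho\geqslant0$.
Choose an integer $\beta$ such that all $P_{st}$ are supported in one translate of $\{0,\dots,\beta\}^\rho$.
Then choose a positive integer~$M$ with
\begin{equation}\label{EqCount}
pM^\rho>(p-1)(M+\beta)^\rho.
\end{equation}
Suppose that \eqref{EqOre} is solvable.
Then $(P_{st})$ has rank less than~$p$ over the division ring of fractions of~$\mathcal D$.
So all its columns are right linear combinations of at most $p-1$ of them,
and the equations in~\eqref{EqOre} follow from the corresponding ones.
Seek the $\xi_s$ with supports in $\{0,\dots,M-1\}^\rho$.
We obtain at most $(p-1)(M+\beta)^\rho$ homogeneous linear equations over~$K_0$ for $pM^\rho$ unknowns.
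By~\eqref{EqCount} they have a nonzero solution.

Thus \eqref{EqOre} is solvable iff it is solvable with these supports, which is a question of linear algebra over~$K_0$.
For $\Xi$ we take the union, over $r\in\mathcal H$, of the supports of the elements $\Theta^\lambda\varphi_s$
with $\lambda\in\{0,\dots,M-1\}^\rho$.
\end{proof}

Combining the theorem with item~2 of Lemma~\ref{LemDAlembert}, we can drop the restriction on the coefficients~$g_i$ for a wide class of equations.

\begin{corollary}\label{CorFirstOrder}
Let $L$ satisfy the hypothesis of item~2 of Lemma~\ref{LemDAlembert}.
This includes every nonzero scalar operator $L=L^1T+L^0$ in which $L^0$ and $L^1$ do not involve~$T$.
It is decidable whether $Lu=0$ has any confined solution.
\end{corollary}

If all variables are additive, the role of~$T$ can be given to the shift along any primitive vector of~$\ZZ^{n+1}$
by a unimodular change of variables.
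The arbitrary function then depends on $n$ integer linear forms.

\begin{corollary}
If all variables are additive, it is decidable whether a system has a d'Alembertian confined solution
with respect to at least one lattice direction.
\end{corollary}

\begin{proof}
Only the second case in the proof of Theorem~\ref{ThmMain} needs attention.
If no two points of $\supp\hat L$ differ by a multiple of the chosen vector, then in the new variables all nonzero $\hat L_j$ are units.
So $\mathcal H(\hat L)$ is empty. Finitely many directions remain, and Theorem~\ref{ThmMain} applies to each.
\end{proof}

The classical correspondence between conservation laws and solutions of the adjoint equation gives one more application.
Call an operator $I\notin K[\Gamma]L$ a \emph{linear integral} of a scalar equation $Lu=0$
if $(T-h)I\in K[\Gamma]L$ for some $h\in K^*$.
If $TH=hH$, then $H^{-1}Iu$ is $T$-invariant for every solution~$u$.

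\begin{corollary}
It is decidable whether a nonzero scalar equation has a linear integral, with no bound on its order given in advance.
\end{corollary}

\begin{proof}
Let $(T-h)I=CL$. Since $K[\Gamma]$ is a domain, $I\in K[\Gamma]L$ iff $C\in(T-h)K[\Gamma]$.
Let $\dagger$ be the anti-automorphism that fixes~$K$ and inverts each $\gamma\in\Gamma$.
Then $(T-h)^\dagger=-hT^{-1}(T-r)$ with $r=1/\tau(h)$, and the relation becomes $L^\dagger C^\dagger=I^\dagger(T-h)^\dagger$.
By Note~\ref{NoteDarboux}, a linear integral exists iff the adjoint equation has a hypergeometric confined solution, namely $C^\dagger\varepsilon$.
\end{proof}

\section{Termination of Laplace sequences}\label{SecLaplace}

We return to the class~\eqref{EqHyp}, so that $n=1$. Its operator can be written as
\[
L=ST+aS+bT+c=(S+b)(T+\alpha)+d,\qquad\alpha=\sigma^{-1}(a),\quad d=c-b\alpha.
\]
If $d\ne0$, the \emph{Laplace transform} of~$L$ is defined by~\cite{AS,ND}
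\begin{gather*}
L'=\tau(d)\bigl((T+\alpha)d^{-1}(S+b)+1\bigr)\\
\phantom{L'}=ST+\alpha\frac{\tau(d)}d\,S+\tau(b)\,T+c\frac{\tau(d)}d.
\end{gather*}
It belongs to the same class.
Iteration gives operators $L^{(0)}=L$, $L^{(1)}=L'$, \dots\ with remainders $d^{(0)}$, $d^{(1)}$, \dots.
The sequence \emph{terminates at step~$N$} if $L^{(N)}$ is defined and $d^{(N)}=0$.
Exchanging $x$ and~$y$ gives the sequence in the other direction.

The \emph{width} of a confined solution is the difference between the largest and the smallest points of its support.
The following lemma is the lattice form of a classical fact; see~\cite[Section~2]{Tsarev} for the differential case.

\begin{lemma}\label{LemLaplace}
The Laplace sequence of~\eqref{EqHyp} terminates iff the equation has a confined solution.
If it terminates at step~$N$, then $N$ is the least width of a confined solution,
and this width is attained by a hypergeometric one.
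\end{lemma}

\begin{proof}
Let $d\ne0$. In any $K[\Gamma]$-module the maps
\[
f\mapsto f'=(T+\alpha)f,\qquad f'\mapsto f=-d^{-1}(S+b)f'
\]
are mutually inverse bijections between the kernels of $L$ and~$L'$.
In $V(E)$ the second map reads $f_i=-\sigma^i(d)^{-1}\bigl(f'_{i+1}+\sigma^i(b)f'_i\bigr)$.
Since $b\ne0$, it increases the width by exactly one.
Hence, whenever $L^{(k)}$ is defined, every confined solution of $Lu=0$ has width at least~$k$.
In particular, there is none if the sequence is infinite.

If $d=0$, then $\varepsilon\in V_{-\alpha}$ is a confined solution of width zero.
Applying this to $L^{(N)}$ and going back $N$ steps, we get a hypergeometric confined solution of width~$N$.
\end{proof}

\begin{theorem}\label{ThmLaplace}
For every equation~\eqref{EqHyp} with $a,b,c\in F(x,y)$, each of the two variables being additive or multiplicative,
one can compute an integer~$N_0$ such that the Laplace sequence either terminates at a step $N\leqslant N_0$ or is infinite.
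In particular, it is decidable whether the sequence terminates in a given direction and whether it terminates in both.
\end{theorem}

\begin{proof}
Let $\Xi\subset\ZZ$ be the set computed in Theorem~\ref{ThmMain}.
Put $N_0=\max\Xi-\min\Xi$, or $N_0=0$ if $\Xi$ is empty.
Suppose that the sequence terminates at step~$N$.
By Lemma~\ref{LemLaplace} there is a hypergeometric confined solution, and hence there is one supported in~$\Xi$.
Its width is at least~$N$ and at most~$N_0$.
\end{proof}

\begin{note}
The bound cannot depend only on the degrees of the coefficients.
For additive $x$ and~$y$, put $z=x+y$ and consider the operator of Euler--Poisson--Darboux type
\[
L_{\lambda,\mu}=ST-\frac{z+\lambda}z\,S-\frac{z+\mu}z\,T+\frac{z+\lambda+\mu}z,\qquad\lambda,\mu\in F.
\]
Here $d=-\lambda(\mu+1)/(z(z-1))$, and if $d\ne0$, then
\[
(z+1)\,L_{\lambda,\mu}'\,(z-1)^{-1}=L_{\lambda-1,\mu+1}.
\]
Multiplication of an operator by nonzero functions on either side does not change the widths of confined solutions.
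So for a nonnegative integer~$N$ the sequence of $L_{N,0}$ terminates exactly at step~$N$.
\end{note}

\begin{note}
Multiplicative equations cannot be avoided either.
For multiplicative~$y$ and $L=ST+S+yT+\kappa y$, where $\kappa\in F^*$, we have
\[
L^{(k)}=ST+q^k(S+yT+\kappa y),\qquad d^{(k)}=q^k(\kappa-q^k)y.
\]
The sequence terminates at step~$N$ iff $\kappa=q^N$.
\end{note}

\section{Discussion}

Two results form the core of the paper.
\begin{itemize}
\item
The lattice Laplace cascade method has a stopping rule for all equations with rational coefficients,
in the difference, $q$-difference and mixed cases (Theorem~\ref{ThmLaplace}).
The two families in Section~\ref{SecLaplace} show that the rule must depend on the arithmetic of the coefficients,
as was anticipated for differential equations in~\cite{Tsarev}.
\item
For linear systems of any order in any number of variables, the existence of a solution with an arbitrary function of all variables but one
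and with d'Alembertian coefficients is decidable (Theorem~\ref{ThmMain}).
For scalar equations of first order in the remaining variable no assumption on these coefficients is needed (Corollary~\ref{CorFirstOrder}).
\end{itemize}

These problems are decidable, although the existence of polynomial solutions is not, because the shifts of an arbitrary function are independent.
A leading part of the equation, at a pole or at infinity, can annihilate a rational function,
but it cannot annihilate a finite family indexed by these shifts unless it vanishes itself.
This is what Lemmas~\ref{LemGauss}--\ref{LemDegree} use.
Several questions are left open.

\begin{problem}
Is the existence of confined solutions decidable for all systems, without the d'Alembertian condition?
\end{problem}

The first obstacle is Lemma~\ref{LemSimilar}.
Its analogue would have to find all $i$ for which two given simple $R$-modules of higher dimension become isomorphic after the shift~$\sigma^i$.

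\begin{problem}
Estimate the least possible~$N_0$ in Theorem~\ref{ThmLaplace} in terms of the degrees and heights of the input data.
\end{problem}

Our algorithm uses elimination and enumeration freely, and we make no claim about its complexity.

\begin{problem}
Is termination decidable for the linearizations of nonlinear rational equations on the square lattice?
\end{problem}

In that case the coefficients lie in a field that is not finitely generated, and the arguments above do not apply directly.

\end{document}
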